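# Complete Liouville-pathway resolution by interferometric routing of entangled photon pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact expression for the photon-counting signal of an interferometer in which each photon of an entangled pair is routed either through a sample or around it. The routing selects the side of the density operator on which each dipole interaction acts. All eight Liouville-space pathways of the third-order response are obtained separately, as complex functions of three independent times, at any entanglement time and with slow, lossy detectors. The result allows for a non-Markovian bath, holds to all orders in the light-matter coupling, and extends to all $2n$-point pathways with $n$ photons. For a three-level ladder with linewidth ratio $K$, the setup finds the sign of the double-quantum pathway with a photon dose independent of $K$. Any classical light, followed by any measurement, requires a dose of at least $\sqrt K/6$. Pairs of Schmidt rank $m\le K$ require a dose of order $K/m$, which the setup attains.

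## I. Introduction

Photon counting behind an interferometer gives access to matter correlations that are absent from the mean emitted field. These correlations are naturally classified by Liouville-space pathways, the time-ordered sequences of absorption and emission events on the ket and the bra [1]. The resonant third-order response contains eight pathways. Four-wave mixing measures three sums of them, within which stimulated emission (SE), ground-state bleaching (GSB), excited-state absorption (ESA) and double-quantum coherence (DQC) terms overlap and partly cancel.

Quantum light has been proposed as a means of undoing these sums [2]. The closest work is that of Asban, Chernyak and Mukamel [3], who send a photon pair through the sample and then into a Hong-Ou-Mandel interferometer. Their fourth-order signal contains five pathways. For vanishing entanglement time $T_e$ and ideally fast detectors, they isolate the real parts of three of them on two-dimensional slices of the three time arguments. Of the other two, one drops out and one appears under a time integral. Related schemes separate Raman from two-photon-resonant groups of pathways [4], select exciton-exciton scattering [5] or difference-frequency pathways [6], or extract SE [7]. Outside photon-pair spectroscopy, correlations with arbitrary contour ordering have been obtained from sequential weak measurements, at leading order in the probe coupling [8,9].

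Whether entanglement brings an advantage is a separate question. When only one photon meets the sample, a broad class of signals can be reproduced with classical pulses [10], and precision limits for this geometry have been studied in Ref. [11]. For multidimensional spectroscopy, Ref. [12] finds a gain in Fisher information at leading order, relative to a coherent probe with matched modes and photon number. Such a comparison leaves open whether a differently shaped or brighter classical probe would do as well.

Here we address both questions with one setup. We show that it resolves all eight pathways, including the three missing from Ref. [3], without an expansion in the coupling or in $T_e$ (Secs. IV and V). We then prove that its advantage in photon dose over all classical probes can be arbitrarily large, and determine how the dose depends on the entanglement (Sec. VI). The proofs are given in the appendices.

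## II. The setup

### A. The sample and the optical channels

The Hamiltonian $H$ describes the sample together with its nuclear and solvent degrees of freedom, which are kept exactly. It conserves the number of electronic excitations, which labels the manifolds $g,e,f,\dots$ Four orthogonal optical channels, distinguished by direction, polarization or color, couple to the sample through ($\hbar=1$)

$$
H_{\rm int}(t)=i\sum_{j}\left[a_j^\dagger(t)V_j-V_j^\dagger a_j(t)\right],\qquad [a_j(t),a_k^\dagger(t')]=\delta_{jk}\delta(t-t'). \tag{1}
$$

The bounded operator $V_j$ removes one excitation. It includes the coupling constant, polarization projection and spatial phase of channel $j$. Equation (1) is the standard input-output model [13,14]. It assumes the rotating wave approximation, a flat coupling over the optical bandwidth, and negligible retardation across the sample. "Exact" below means exact within this model.

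We also allow unobserved decay and dephasing channels, with bounded operators $L_k$ that either remove one excitation or conserve their number. Without incident light, the sample evolves with $\mathcal G(t)=e^{\mathcal Lt}$, where

$$
\mathcal L\rho=-i[H,\rho]+\sum_{X\in\{V_j,L_k\}}\left(X\rho X^\dagger-\tfrac12\{X^\dagger X,\rho\}\right). \tag{2}
$$

Radiative damping is thus part of the Green's function. The initial state $\rho_0$ is any stationary state in the $g$ manifold.

### B. State preparation

Two down-converters share a pump, so that a single pair is created in a superposition of the two sources [15]:

$$
|\Psi_\theta\rangle=\frac{e^{i\theta}|A\rangle+|B\rangle}{\sqrt2}, \tag{3}
$$

$$
\begin{aligned}
|A\rangle&=\int dt_1dt_2\,\Phi_A(t_1-d_1,t_2-d_2)\,c_1^\dagger(t_1)c_2^\dagger(t_2)|{\rm vac}\rangle,\\
|B\rangle&=\int dt_3dt_4\,\Phi_B(t_3-d_3,t_4-d_4)\,c_3^\dagger(t_3)c_4^\dagger(t_4)|{\rm vac}\rangle .
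\end{aligned}
$$

Here $c_j$ is the field of beam $j$, $d_j$ is its adjustable delay, and $\theta$ is the relative pump phase. The amplitudes $\Phi_{A,B}$ are normalized and absolutely integrable, and otherwise arbitrary. As in Ref. [3], each run of the experiment involves one pair.

## III. Detection pathways

### A. Routing the photons

A routing is specified by a nonempty set $J\subseteq\{1,2,3,4\}$.

- If $j\notin J$, beam $j$ is sent to the sample, so $a_j=c_j$. The output of this channel is discarded.
- If $j\in J$, beam $j$ bypasses the sample and $a_j$ is left in vacuum. The field $b_j$ that leaves the sample in channel $j$ meets $c_j$ on a 50:50 beam splitter, followed by two counters.

At each beam splitter we record the difference of the time-integrated counts,

$$
D_j=\int dt\left[c_j^\dagger(t)b_j(t)+b_j^\dagger(t)c_j(t)\right]. \tag{4}
$$

Arrival times are not needed. We shall only use $|J|=1$ and $|J|=2$. For $|J|=2$, the product of the two differences is nonzero only when one photon is detected behind each beam splitter, so click detectors suffice. For $|J|=1$, the counters must distinguish one photon from two.

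### B. The observable

The measured quantity is the mean of $O_J=\prod_{j\in J}D_j$. Each $D_j$ changes the photon number of bypass beam $j$ by one, and this number is definite in both $|A\rangle$ and $|B\rangle$. Only the cross terms therefore survive:

$$
S_J(\theta)=\eta\,{\rm Re}\left(e^{i\theta}Z_J\right),\qquad Z_J=\langle B|O_J|A\rangle , \tag{5}
$$

where an average over $\rho_0$ is understood. The factor $\eta$ collects frequency-independent losses and the detector efficiencies, taken equal for the two counters of a beam splitter. Two phase settings give the complex signal,

$$
Z_J=\left[S_J(0)+iS_J(-\pi/2)\right]/\eta . \tag{6}
$$

The outcome of one run has modulus at most 1 for $|J|=2$ and at most 2 for $|J|=1$. With $M$ runs divided equally between the two phases, the mean-square error of Eq. (6) is thus at most $4/(\eta^2M)$ and $16/(\eta^2M)$, respectively.

## IV. The interaction pathways

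We write $X_L\rho=X\rho$ and $X_R\rho=\rho X$. To each channel we assign an absorption superoperator $\mathcal A_j$ and an emission superoperator $\mathcal E_j$:

$$
\begin{aligned}
\mathcal A_j&=V_{jL}^\dagger, & \mathcal E_j&=V_{jR}^\dagger && (j=1,2),\\
\mathcal A_j&=V_{jR}, & \mathcal E_j&=V_{jL} && (j=3,4).
\end{aligned} \tag{7}
$$

The correlation function with emissions in the channels $J$ and absorptions in the others is

$$
\mathcal R_J(t_1,\dots,t_4)=\Big\langle\mathcal T\prod_{j\in J}\mathcal E_j(t_j)\prod_{j\notin J}\mathcal A_j(t_j)\Big\rangle . \tag{8}
$$

The bracket means that the superoperators act on $\rho_0$ in chronological order, with $\mathcal G$ between them, and the trace is then taken. For a given ordering of the times, $\mathcal R_J$ is a single Liouville pathway.

A nonzero four-point pathway contains two $V$ and two $V^\dagger$. By cyclicity of the trace and complex conjugation, its last interaction can be taken to be $V_L$. The remaining $V$ comes first, second or third. Neither side can emit more quanta than it has absorbed, which leaves $3+3+2$ possibilities.

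**Table I.** The eight pathways. The three Green's functions have arguments $\tau_1,\tau_2,\tau_3$ from left to right. Each $\mathcal F_i$ equals $\mathcal R_J$ in the stated time order. The first five follow the numbering of Ref. [3].

| | Pathway | Type | $J$ | Time order |
|---|---|---|---|---|
| $\mathcal F_1$ | $\langle V_{4L}\mathcal GV_{2R}^\dagger\mathcal GV_{1L}^\dagger\mathcal GV_{3R}\rangle$ | SE | $\{2,4\}$ | $t_3<t_1<t_2<t_4$ |
| $\mathcal F_2$ | $\langle V_{4L}\mathcal GV_{1L}^\dagger\mathcal GV_{2R}^\dagger\mathcal GV_{3R}\rangle$ | GSB | $\{2,4\}$ | $t_3<t_2<t_1<t_4$ |
| $\mathcal F_3$ | $\langle V_{4L}\mathcal GV_{2R}^\dagger\mathcal GV_{3R}\mathcal GV_{1L}^\dagger\rangle$ | SE | $\{2,4\}$ | $t_1<t_3<t_2<t_4$ |
| $\mathcal F_4$ | $\langle V_{4L}\mathcal GV_{2L}^\dagger\mathcal GV_{3L}\mathcal GV_{1L}^\dagger\rangle$ | GSB | $\{3,4\}$ | $t_1<t_3<t_2<t_4$ |
| $\mathcal F_5$ | $\langle V_{4L}\mathcal GV_{3L}\mathcal GV_{2L}^\dagger\mathcal GV_{1L}^\dagger\rangle$ | DQC | $\{3,4\}$ | $t_1<t_2<t_3<t_4$ |
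| $\mathcal F_6$ | $\langle V_{4L}\mathcal GV_{2L}^\dagger\mathcal GV_{1L}^\dagger\mathcal GV_{3R}\rangle$ | ESA | $\{4\}$ | $t_3<t_1<t_2<t_4$ |
| $\mathcal F_7$ | $\langle V_{4L}\mathcal GV_{2L}^\dagger\mathcal GV_{3R}\mathcal GV_{1L}^\dagger\rangle$ | ESA | $\{4\}$ | $t_1<t_3<t_2<t_4$ |
| $\mathcal F_8$ | $\langle V_{4L}\mathcal GV_{3R}\mathcal GV_{2L}^\dagger\mathcal GV_{1L}^\dagger\rangle$ | DQC | $\{4\}$ | $t_1<t_2<t_3<t_4$ |

### A. The signal

Our main result, proved in Appendix A, is

$$
\begin{aligned}
Z_J(\mathbf d)=\int d^4t\;&\Phi_A(t_1-d_1,t_2-d_2)\,\Phi_B^*(t_3-d_3,t_4-d_4)\\
&\times\Big\langle\mathcal T\prod_{j\in J}\mathcal E_j(t_j)\prod_{j\notin J}\left[\mathcal E_j-\mathcal A_j\right](t_j)\Big\rangle .
\end{aligned} \tag{9}
$$

A photon that passes through the sample generates a commutator, whereas a photon that bypasses it selects an emission on one definite side. Equation (9) has neither a linear background nor higher-order corrections. Every process with more than four interactions is already contained in the radiative terms of $\mathcal G$.

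We define the convolution of $\mathcal R_J$ with the pair amplitudes,

$$
W_J(\mathbf d)=\int d^4s\;\Phi_A(s_1,s_2)\,\Phi_B^*(s_3,s_4)\,\mathcal R_J(\mathbf d+\mathbf s). \tag{10}
$$

When the commutators in Eq. (9) are expanded, terms with three or four emissions vanish. Hence $Z_J=W_J$ for $|J|=2$, and $Z_{\{4\}}=-W_{\{4\}}+W_{\{1,4\}}+W_{\{2,4\}}+W_{\{3,4\}}$. The latter is the usual four-wave mixing combination. It follows that

$$
\boxed{
\begin{aligned}
W_{\{2,4\}}&=Z_{\{2,4\}} && (\mathcal F_1,\mathcal F_2,\mathcal F_3),\\
W_{\{3,4\}}&=Z_{\{3,4\}} && (\mathcal F_4,\mathcal F_5),\\
W_{\{4\}}&=Z_{\{1,4\}}+Z_{\{2,4\}}+Z_{\{3,4\}}-Z_{\{4\}} && (\mathcal F_6,\mathcal F_7,\mathcal F_8).
\end{aligned}} \tag{11}
$$

The pathways on each line occupy different time orderings, so they are distinguished by the delays (Sec. V). Four routings and two phases thus resolve all eight.

A harmonic oscillator with a fluctuating frequency shows what is gained. Compare static Lorentzian disorder of half-width $\kappa$ with white-noise dephasing at rate $\kappa$. In both cases the mean emitted field is exactly linear in the drive, with the same kernel. No mean-field wave-mixing signal of any order tells them apart. Yet, up to a common factor, $\mathcal F_1$ is the echo $e^{-\kappa|\tau_1-\tau_3|}$ in the first case and $e^{-\kappa(\tau_1+\tau_3)}$ in the second.

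### B. Higher orders

Take $2n$ channels. Let $|A\rangle$ have one photon in each of the first $n$ beams, and $|B\rangle$ one in each of the last $n$. The two lines of Eq. (7) now refer to these two groups. Equations (5) and (9) carry over with $2n$ time arguments, and Eq. (11) becomes

$$
W_J=\sum_{J'\supseteq J,\ |J'|\le n}(-1)^{|J'|}\,Z_{J'} . \tag{12}
$$

Every nonzero $2n$-point pathway has $n$ factors $V$ and $n$ factors $V^\dagger$, and its last interaction can be written as an emission. It is therefore one time ordering of some $\mathcal R_J$ with $J$ nonempty. Thus $n$ photons resolve all pathways of the response of order $2n-1$. Fewer photons cannot do so, since they never reach the $n$-exciton manifold.

## V. Arbitrary entanglement time

Suppose first that $\Phi_A$ and $\Phi_B$ vanish unless $|s_j|\le w/2$. The width $w$ is set by $T_e$ and the pump duration. If the delays are spaced by more than $w$, the times $\mathbf d+\mathbf s$ have the same ordering as $\mathbf d$ throughout Eq. (10). Choosing this ordering from Table I gives one $\mathcal F_i$, convolved with a known instrument function. The other pathways contribute exactly zero, and the three gaps between the delays scan $\tau_1,\tau_2,\tau_3$ independently.

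For amplitudes with tails, let $\Delta$ be the smallest gap. Since $\mathcal G$ contracts the trace norm, $|\mathcal R_J|\le\prod_j\|V_j\|$. All other orderings together then contribute at most

$$
\prod_j\|V_j\|\int_{\max_j|s_j|\ge\Delta/2}d^4s\,|\Phi_A\Phi_B| . \tag{13}
$$

When $T_e$ exceeds the time scales of interest, the orderings are separated by deconvolution. By stationarity, $\mathcal R_J$ depends only on time differences, so we set its last argument, and $d_4$, to zero. Let a hat denote the Fourier transform in the other three arguments, with kernel $e^{-i(\omega_1d_1+\omega_2d_2-\omega_3d_3)}$. Let $\tilde\Phi(\omega,\omega')=\int dt\,dt'\,e^{i\omega t+i\omega't'}\Phi(t,t')$ be the joint spectral amplitude. Equation (10) becomes

$$
\hat W_J=\tilde\Phi_A(\omega_1,\omega_2)\,\tilde\Phi_B^*(\omega_3,\omega_1+\omega_2-\omega_3)\,\hat{\mathcal R}_J . \tag{14}
$$

For amplitudes that decay faster than any power of time, the prefactor is smooth with bounded derivatives. Equation (14) then holds for tempered distributions, so $\mathcal R_J$ need not decay. It determines $\hat{\mathcal R}_J$ on the open set where the prefactor is nonzero.

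The source model of Ref. [3] is a Gaussian pump envelope times a sinc phase-matching function. Two tunings of a crystal whose sinc arguments differ by $\pi/2$ have no common zero. With two tunings of each source, these open sets cover all frequencies. The data then determine $\mathcal R_J$, and hence every $\mathcal F_i(\tau_1,\tau_2,\tau_3)$, for any $T_e>0$. The division amplifies noise where the spectral amplitude is small, so the resolution at a finite number of counts is set by the usable bandwidth.

## VI. The photon dose

We now compare the setup with other probes. The cost is the dose $N$, defined as the mean total number of photons incident on the sample. Consider a ladder $g,e,f$ with

$$
V_1=V_4=\sqrt{\Gamma_e/2}\,|g\rangle\langle e|,\qquad V_2=\sigma V_3=\sqrt{\Gamma_f/2}\,|e\rangle\langle f| , \tag{15}
$$

and $H=0$ in the rotating frame. Its linewidth ratio is $K=\Gamma_e/\Gamma_f$. The unknown $\sigma=\pm1$ is the sign of $\mathcal F_5$. If channels 2 and 3 are polarized along $x$ and $y$, it tells whether the upper transition dipole lies along $x+y$ or $x-y$. The task is to find $\sigma$ with error probability at most $1/3$ for either value. Every run starts in $g$.

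Appendix B proves three statements.

**(i) Entangled pairs.** With the routing $J=\{3,4\}$ and pair amplitudes matched to the ladder, the setup succeeds for every $K$ with

$$
N\le\lceil 32/\eta^2\rceil . \tag{16}
$$

**(ii) Classical light.** Let each run use any mixture of coherent states, of any shape and intensity, possibly chosen using the outcomes of earlier runs. Allow any ideal measurement on all the outputs. Success requires, for each $\sigma$,

$$
N\ge\sqrt K/6 . \tag{17}
$$

**(iii) Dependence on entanglement.** Let the runs use independently prepared states of at most two photons, spread in any way over the channels and auxiliary modes. Suppose that the component with one photon in channels $\{1,4\}$ and one in $\{2,3\}$ has Schmidt rank at most $m\le K$. The smallest dose that succeeds obeys

$$
\frac{K}{72\,m}\le N_{\min}\le\left\lceil\frac{643\,K}{\eta^2m}\right\rceil . \tag{18}
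$$

The lower bound holds for any measurement. The upper bound is achieved by the present setup.

The ratio of Eqs. (17) and (16) grows without bound as $K$ increases, at any fixed efficiency. Equation (18) identifies the Schmidt rank as the resource, and shows that the setup is optimal among pair experiments on this task, up to a factor independent of $K$ and $m$. The separation also survives imperfect coupling. If only a fraction $\beta$ of each decay goes into the four channels, the lower bounds remain valid and $\eta$ is replaced by $\eta\beta^2$ in the upper bounds.

The enhancement of weak-field two-photon excitation by correlated photons is well known [16], and the optimal pair amplitude for a ladder was found in Ref. [17]. We use that type of amplitude in (i). The new content lies in the lower bounds, which constrain the information available to any measurement and, in (ii), include saturating fields.

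## VII. Discussion

The three kinds of control parameter have separate functions. The routing fixes the side of each interaction, the delays fix their order and spacing, and the pump phase gives the real and imaginary parts. In comparison with Ref. [3], three real-valued slices are replaced by eight complex functions of three times. The fourth-order truncation, the limit $T_e\to0$ and the fast detectors are no longer needed. The price is a second pair source and phase stability among four beams.

The selectivity itself comes from the detection. Equation (A2) shows that weak, phase-cycled laser pulses in the same routing give Eq. (9) at leading order, with factorized amplitudes. The fixed photon number removes the higher orders, and the entanglement provides the saving in dose.

This saving has been proved for the family in Eq. (15), and is not claimed for every sample. It counts incident photons, not absorbed ones. With our unoptimized constants and $\eta=\beta=1$, the bounds separate for $K>192^2\approx3.7\times10^4$. The relevant systems are therefore emitters with a narrow upper level and efficient coupling to a waveguide. For dilute molecules in free space, Eq. (11) still holds, but the signals are small and the number of runs is correspondingly large.

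## Appendix A: Derivation of the signal

We treat $2n$ channels; the photon pair is the case $n=2$. Coherent states serve as a generating function, a device familiar from few-photon scattering theory [19].

### 1. The generating function

We use two standard results for Eq. (1) with coherent inputs $\alpha_j(t)$ [13,18]. First, displacing the fields to vacuum adds the drive $i\sum_j(\alpha_j^*V_j-\alpha_jV_j^\dagger)$ to the Hamiltonian. The sample then evolves with

$$
\mathcal L_\alpha(t)=\mathcal L+\sum_j\left[\alpha_j^*(t)(V_{jL}-V_{jR})+\alpha_j(t)(V^\dagger_{jR}-V^\dagger_{jL})\right]. \tag{A1}
$$

Second, the quantum regression theorem gives the normally ordered averages of the outputs of channels with vacuum input. One inserts $V_{jL}$ for each $b_j(t)$ and $V_{jR}^\dagger$ for each $b_j^\dagger(t)$ into this evolution at time $t$, and takes the trace. The molecular bath is part of the system here, so its memory is retained.

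Put every beam $c_j$ in a coherent state $\alpha_j$. Only the beams $j\notin J$ drive the sample. The factors of $O_J$ involve different modes, so their product can be normally ordered without commutators. Its mean is

$$
\begin{aligned}
Q[\alpha]=\Big\langle\mathcal T&\prod_{j\in J}\int dt\left(\alpha_j^*V_{jL}+\alpha_jV_{jR}^\dagger\right)\\
&\times\exp\Big\{\sum_{j\notin J}\int dt\left[\alpha_j^*(V_{jL}-V_{jR})+\alpha_j(V^\dagger_{jR}-V^\dagger_{jL})\right]\Big\}\Big\rangle .
\end{aligned} \tag{A2}
$$

The expansion of the exponential converges absolutely for integrable $\alpha_j$, because the $V_j$ are bounded and $\mathcal G$ contracts the trace norm.

### 2. The matrix element

Set $\alpha_j=z_ju_j$, with $u_j\in L^1\cap L^2$ normalized. The coherent state is

$$
|\alpha\rangle=e^{-\sum_j|z_j|^2/2}\exp\Big(\sum_jz_j\int dt\,u_jc_j^\dagger\Big)|{\rm vac}\rangle .
$$

For $\Phi_A=u_1\otimes\cdots\otimes u_n$ and $\Phi_B=u_{n+1}\otimes\cdots\otimes u_{2n}$, with the delays absorbed into the $u_j$, the matrix element $\langle B|O_J|A\rangle$ is therefore the coefficient of

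$$
z_1\cdots z_n\,z_{n+1}^*\cdots z_{2n}^* \tag{A3}
$$

in $e^{\sum_j|z_j|^2}Q[\alpha]$.

The monomial (A3) contains no product $z_jz_j^*$, so the exponential prefactor can be replaced by 1. In $Q$, the monomial selects exactly one interaction from each channel:

- For $j\le n$, it selects the coefficient of $\alpha_j$. This is $V_{jR}^\dagger=\mathcal E_j$ if $j\in J$, and $V_{jR}^\dagger-V_{jL}^\dagger=\mathcal E_j-\mathcal A_j$ otherwise.
- For $j>n$, it selects the coefficient of $\alpha_j^*$. This is $V_{jL}=\mathcal E_j$ if $j\in J$, and $V_{jL}-V_{jR}=\mathcal E_j-\mathcal A_j$ otherwise.

The factorial in the exponential series cancels against the permutations of the distinct channels. This proves Eq. (9) for product amplitudes.

Both sides of Eq. (9) are linear in $\Phi_A$ and antilinear in $\Phi_B$. The left side is continuous in $L^2$, since at most $n$ photons reach the counters and $O_J$ is bounded on this sector. The right side is continuous in $L^1$, since the correlation function is bounded. Finite sums of products are dense in $L^1\cap L^2$, so Eq. (9) holds for all admissible amplitudes.

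In Eq. (A2), a loss in an input beam rescales $\alpha_j$. A loss after the sample or at the counters rescales the corresponding factor with $j\in J$. The coefficient of (A3) is linear in each of these, which gives the single factor $\eta$ in Eq. (5).

### 3. Separating the pathways

For each $j\notin J$ in Eq. (8), substitute $\mathcal A_j=\mathcal E_j-(\mathcal E_j-\mathcal A_j)$ and expand. Let $J'\supseteq J$ be the set of channels that carry $\mathcal E_j$ in a given term. That term has the sign $(-1)^{2n-|J'|}$, and by Eq. (9) its convolution is $Z_{J'}$. Hence $W_J=\sum_{J'\supseteq J}(-1)^{|J'|}Z_{J'}$.

Now let $J'$ contain $p$ of the first $n$ channels. In $\mathcal R_{J'}$ the ket absorbs $n-p$ times and emits $|J'|-p$ times. Since $\mathcal G$ creates no excitations, $\mathcal R_{J'}=0$ for $|J'|>n$. The signal $Z_{J'}$ is a signed sum of $W_{J''}$ with $J''\supseteq J'$, so it vanishes too. This proves Eq. (12), and Eq. (11) is the case $n=2$.

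## Appendix B: Bounds on the dose

### 1. The dose of the interferometer

For Eq. (15) and $J=\{3,4\}$, all interactions act on the ket. The only nonzero ordering is $t_1<t_2<t_3<t_4$, where

$$
\mathcal R_{\{3,4\}}=\frac{\sigma\Gamma_e\Gamma_f}{4}\,e^{-\Gamma_e(t_2-t_1)/2}\,e^{-\Gamma_f(t_3-t_2)/2}\,e^{-\Gamma_e(t_4-t_3)/2}.
$$

Define the normalized function

$$
\phi(t_1,t_2)=\sqrt{\Gamma_e\Gamma_f}\,e^{-\Gamma_e(t_2-t_1)/2+\Gamma_ft_2/2}\qquad(t_1<t_2<0),
$$

which is zero elsewhere. For $t_1,t_2<0<t_3,t_4$ we have $\mathcal R_{\{3,4\}}=\frac\sigma4\phi(t_1,t_2)\phi(-t_4,-t_3)$. Choose $\mathbf d=0$, $\Phi_B(t_3,t_4)=\phi(-t_4,-t_3)$, and a nonnegative $\Phi_A$ supported at negative times. Equation (11) gives

$$
Z_{\{3,4\}}=\frac{\sigma q}{4},\qquad q=\int dt_1dt_2\,\phi\,\Phi_A . \tag{B1}
$$

At $\theta=0$, each run has an outcome in $[-1,1]$ with mean $\sigma\eta q/4$. We estimate $\sigma$ by the sign of the average of $M$ runs, whose variance is at most $1/M$. Cantelli's inequality bounds the error probability by $(1+M\eta^2q^2/16)^{-1}$. This is at most $1/3$ when $M\ge32/(\eta q)^2$. Only the component $|A\rangle$ reaches the sample, so each run delivers at most one photon on average and $N\le M$. The choice $\Phi_A=\phi$ has $q=1$ and proves Eq. (16).

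For rank $m$, let $\chi_k=\sqrt{\Gamma_e}$ on the interval $(-k/\Gamma_e,-(k-1)/\Gamma_e)$ and zero elsewhere. These functions are orthonormal, so

$$
\Phi_A=m^{-1/2}\sum_{k=1}^m\chi_{k+1}(t_1)\chi_k(t_2)
$$

is normalized and has Schmidt rank $m$. On its support, $0<t_2-t_1<2/\Gamma_e$ and $t_2>-m/\Gamma_e\ge-1/\Gamma_f$. There $\phi\ge e^{-3/2}\sqrt{\Gamma_e\Gamma_f}$, which gives $q\ge e^{-3/2}\sqrt{m/K}$. Since $32e^3<643$, the upper bound in Eq. (18) follows.

### 2. Classical light

Let $U_\sigma$ be the joint unitary evolution of the sample and the fields during a run of any finite duration. Let $U_0$ be the same evolution with $V_2=V_3=0$. Define $\alpha_e=(|\alpha_1|^2+|\alpha_4|^2)^{1/2}$, $\alpha_f=(|\alpha_2|^2+|\alpha_3|^2)^{1/2}$ and $N_{e,f}=\int dt\,\alpha_{e,f}^2$. We claim that

$$
\big\|(U_\sigma-U_0)|g,\alpha\rangle\big\|\le2\sqrt{N_eN_f/K}. \tag{B2}
$$

Displace the fields to vacuum, which is the same unitary operation for both evolutions. The drive splits into a part $h_e(t)$ from channels 1 and 4, and a part $h_f(t)$ from channels 2 and 3. If $h_f$ is omitted, $f$ is never populated, and the state $\psi_0(t)$ is the one generated by $U_0$. Let $P(t)$ be its population of $e$. Duhamel's formula and the Cauchy-Schwarz inequality give

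$$
\|\psi_\sigma-\psi_0\|\le\int dt\,\|h_f\psi_0\|\le\sqrt{\Gamma_f}\int dt\,\alpha_f\sqrt P\le\Big(\Gamma_fN_f\int dt\,P\Big)^{1/2}. \tag{B3}
$$

From Eq. (A1) and $|\langle V_{1,4}\rangle|\le\sqrt{\Gamma_eP/2}$,

$$
\dot P=-\Gamma_eP-2\,{\rm Re}\sum_{j=1,4}\alpha_j^*\langle V_j\rangle\le-\Gamma_eP+2\sqrt{\Gamma_e}\,\alpha_e\sqrt P .
$$

The population starts at zero and ends nonnegative. Integration therefore yields $\Gamma_e\int P\le2(\Gamma_eN_e\int P)^{1/2}$, that is, $\int P\le4N_e/\Gamma_e$. Inserting this in Eq. (B3) proves Eq. (B2), with no restriction on the field strength.

The trace distance of two pure states is at most the norm of their difference. By the triangle inequality, the outputs of one run for $\sigma=\pm1$ are then within trace distance $4\sqrt{N_eN_f/K}\le2(N_e+N_f)/\sqrt K$.

For many runs we use a hybrid argument [20]. Consider the experiment in which the first $l$ runs use $\sigma=+1$ and the rest use $\sigma=-1$. The experiments $l-1$ and $l$ differ only in run $l$. Conditioned on the earlier outcomes and random choices, the input of this run is a coherent state. Later operations cannot increase the trace distance. The two experiments thus end within a distance $2N_l/\sqrt K$, where $N_l$ is the mean dose of run $l$ for $\sigma=+1$. Summing over $l$ gives a total distance of at most $2N/\sqrt K$. The same holds with the signs exchanged. An error probability of at most $1/3$ for both signs requires a distance of at least $1/3$, which proves Eq. (17).

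### 3. Pairs of bounded Schmidt rank

Let $u$ be a normalized mode of channels $\{1,4\}$, and $v$ one of channels $\{2,3\}$. Take $\alpha=z(e^{i\varphi}u+e^{i\varphi'}v)$ with $z>0$. The average of $e^{-i(\varphi+\varphi')}|\alpha\rangle$ over both phases is $z^2e^{-z^2}|1_u,1_v\rangle$. Applying Eq. (B2), dividing by $z^2$ and letting $z\to0$, we find

$$
\big\|(U_\sigma-U_0)|g,1_u,1_v\rangle\big\|\le2/\sqrt K . \tag{B4}
$$

Equation (B2) also shows that $U_\sigma=U_0$ on all inputs that leave one of the two channel groups empty, since coherent states span these inputs. For a state $\Psi$ of at most two photons, only the component with one photon in each group matters.

Write this component as $\sum_{k=1}^m\sqrt{\lambda_k}\,|1_{u_k},1_{v_k}\rangle$. Its weight obeys $\sum_k\lambda_k\le N_l/2$, where $N_l$ is the dose of the run. Equation (B4) gives

$$
\big\|(U_+-U_-)|g,\Psi\rangle\big\|^2\le\frac{16}{K}\Big(\sum_k\sqrt{\lambda_k}\Big)^2\le\frac{8mN_l}{K}.
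$$

Let $o_l$ be the overlap of the two outputs of run $l$. Then $1-|o_l|^2\le2(1-{\rm Re}\,o_l)\le8mN_l/K$. The squared trace distance after all runs is

$$
1-\prod_l|o_l|^2\le\sum_l\left(1-|o_l|^2\right)\le\frac{8mN}{K}.
$$

The bound extends to mixtures of such inputs, by convexity of the trace distance and concavity of the square root. Requiring a distance of at least $1/3$ gives $N\ge K/(72m)$, the lower bound in Eq. (18).

Finally, for imperfect coupling, replace $V_j$ by $\sqrt\beta\,V_j$ and add vacuum channels that keep the total rates $\Gamma_e$ and $\Gamma_f$ fixed. Equation (B1) is multiplied by $\beta^2$, and the right side of Eq. (B2) by $\beta\le1$. This gives the extension stated in Sec. VI.
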